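# The periodic parabolic Dirichlet problem by three integrations by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro and Strömqvist proved that the $L^p$ Dirichlet problem for $\partial_t-\operatorname{div}A(X)\nabla$ above a Lipschitz graph is uniquely solvable for $2-\delta<p<\infty$, if $A$ is symmetric and is periodic and square-Dini continuous in the vertical variable. We give a short, self-contained proof of this theorem and of their homogenization theorem. The proof applies the divergence theorem to three vector fields built from a positive stationary solution. It uses no caloric measure, no boundary Harnack principle, no Carleson perturbation theorem and no earlier $L^p$ solvability result.

## 1. Introduction

Write $X=(x,\lambda)\in\mathbb R^n\times\mathbb R$, with $n\ge1$. Throughout, $A(X)$ is a measurable, real, symmetric matrix with
$$\Lambda^{-1}|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2,$$
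and $L=-\operatorname{div}A\nabla$. A *caloric* function is a continuous weak solution of $\partial_tu+Lu=0$.

For a Lipschitz domain $O\subset\mathbb R^{n+1}$, put $d(X)=\operatorname{dist}(X,\partial O)$ and give $\partial O\times\mathbb R$ the measure $d\sigma\,dt$. Nontangential limits and the maximal function $Nu(Y,s)=\sup_{\Gamma(Y,s)}|u|$ refer to the cones
$$\Gamma(Y,s)=\{(X,t)\in O\times\mathbb R:\ |X-Y|+|t-s|^{1/2}<a\,d(X)\}.$$
The aperture $a$ is any fixed number that is large in terms of the Lipschitz constant.

We prove both main theorems of [CS].

**Theorem 1.** *Suppose that $A(x,\lambda+1)=A(x,\lambda)$ and that*
$$|A(x,\lambda)-A(x,\lambda')|\le\theta(|\lambda-\lambda'|),\qquad \int_0^1\theta(\rho)^2\,\frac{d\rho}{\rho}<\infty,$$
*with $\theta$ bounded and nondecreasing. Let $D=\{\lambda>\phi(x)\}$, where $\phi$ is $m$-Lipschitz. There is $p_0=p_0(n,\Lambda,m,\theta)\in(1,2)$ with the following property. For $p_0<p<\infty$ and $f\in L^p(\partial D\times\mathbb R)$, there is a unique caloric function $u$ in $D\times\mathbb R$ such that $Nu\in L^p$ and $u\to f$ nontangentially a.e. Moreover,*
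$$\|Nu\|_p\le C(n,\Lambda,m,\theta,p,a)\,\|f\|_p .$$

**Theorem 2.** *Suppose that $A$ is $\mathbb Z^{n+1}$-periodic and that its modulus of continuity $\Theta$ satisfies $\int_0^1\Theta(\rho)^2\,d\rho/\rho<\infty$. Let $L_\varepsilon=-\operatorname{div}A(X/\varepsilon)\nabla$, and let $\Omega$ be a bounded Lipschitz domain. There is $p_0\in(1,2)$ with the following property. For $p_0<p<\infty$, $\varepsilon,T>0$ and $f\in L^p(\partial\Omega\times(0,T))$, there is a unique $u_\varepsilon\in C(\Omega\times[0,T))$ such that*
$$\partial_tu_\varepsilon+L_\varepsilon u_\varepsilon=0,\quad u_\varepsilon(\cdot,0)=0,\quad Nu_\varepsilon\in L^p,\quad u_\varepsilon\to f\ \text{nontangentially a.e.}$$
*It satisfies $\|Nu_\varepsilon\|_p\le C\|f\|_p$, with $C$ independent of $\varepsilon$ and $T$. As $\varepsilon\to0$, $u_\varepsilon$ converges locally uniformly to the unique solution $\bar u$ of the same problem for $\bar L=-\operatorname{div}\bar A\nabla$, and $\|N\bar u\|_p\le C\|f\|_p$.*

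Here $\bar A\xi=\int_{(0,1)^{n+1}}A\nabla w_\xi$, where $Lw_\xi=0$ and $w_\xi-\xi\cdot X$ is periodic.

### Previous proofs

There are two known routes to Theorem 1.

1. Castro and Strömqvist [CS] treat scales below the period with the parabolic $L^2$ theory for $\lambda$-independent coefficients [CNS, N2] and a Carleson perturbation theorem for caloric measure [N1]. At larger scales they adapt a Green function argument of Dahlberg. This uses the boundary comparison principle and the doubling of caloric measure [FGS].

2. Litsgård and Nyström [LN] show, using parabolic boundary Harnack inequalities, that reverse Hölder estimates pass from elliptic measure to caloric measure. Theorem 1 then follows from Dahlberg's elliptic theorem, of which Kenig and Shen [KS] give two proofs. At small scales that theorem relies on the theory of $\lambda$-independent operators [JK] and on perturbation theory for elliptic measure (see [FJK, D]). This is the simplest earlier route that I know.

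Two recent papers are related. Nyström [N3] allows time-dependent coefficients but needs periodicity in all space variables, and he too uses boundary comparison and perturbation theorems. Shen and Zhuge [SZ] prove large-scale elliptic estimates for measurable periodic coefficients.

### What is new

The theorems are known, and the contribution is the proof. Let $V$ be a positive solution of $LV=0$ in the half-space that vanishes on the boundary, and let $k$ be its conormal derivative. There are three steps.

- **Time.** Pairing a caloric function with $V$ gives an exact conservation law (Lemma 5). This reduces the parabolic estimate to a reverse Hölder inequality for the single function $k$. It replaces the boundary theory of caloric measure and the transfer theorem of [LN].
- **Large scales.** Green's identity for $V$ and its vertical difference quotient controls $k$ above the period (Lemma 7).
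- **Small scales.** An identity for the ratio $V/U$, where $U$ is the corresponding solution for $A(x,0)$, controls $k$ below the period (Lemma 8). The square-Dini integral comes from completing a square. This replaces the perturbation theory.

Each specialized theorem that the earlier proofs quote is thus either avoided or replaced by a short direct argument. The only outside inputs are the textbook facts in Section 2 and, for the convergence statement of Theorem 2, the classical elliptic homogenization theorem.

**Credit.** The vertical difference is the idea of Dahlberg and of Kenig–Shen [KS]. Lemma 7 is a version of their estimate, and its limit $h\to0$ is the Rellich estimate of [JK]. The rational directions in Section 6 also come from [KS]. The pair $V,k$ is the Green function and Poisson kernel with pole at infinity, as in [KT]. A positive adjoint solution also appears in [N3], where it is used through boundary comparison. The estimates in Lemmas 4 and 6 go back to [CFMS], and the use of a small exponent in Lemma 4 is in the spirit of [DS]. The calculation in Lemma 8 is of the relative entropy type used for Fokker–Planck equations [BRS]. The decomposition into annuli in Section 5 is classical, see [FS].

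## 2. Standard facts and reductions

We write $\langle g\rangle_E$ for the average of $g$ over $E$. Below, $O$ is a Lipschitz graph domain or a bounded Lipschitz domain.

We use the maximum principle, Caccioppoli's inequality, the elliptic interior Harnack inequality, the Hardy–Littlewood maximal theorem, and the following three facts. The first two hold for all bounded measurable elliptic coefficients; see [LSU, Ch. III] and [Li, Ch. VI].

**(F1) De Giorgi–Nash–Moser estimate.** For $X\in\overline O$ let
$$P_r=\{(Y,s):\ Y\in O,\ |Y-X|_\infty<r,\ t-r^2<s\le t\},$$
with $r$ small if $O$ is bounded. Suppose $u$ is caloric in $P_r$ and vanishes continuously on the part, possibly empty, of $\partial O\times(t-r^2,t]$ where $|Y-X|_\infty<r$. Then for every $\gamma>0$,
$$\sup_{P_{r/2}}|u|+r^\alpha[u]_{C^{\alpha,\alpha/2}(P_{r/2})}\le C_\gamma\,\langle|u|^\gamma\rangle_{P_r}^{1/\gamma}.$$
Apart from $\gamma$, the constants $\alpha>0$ and $C_\gamma$ depend only on $n$, $\Lambda$ and the Lipschitz character.

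**(F2) Continuous data.** For $f\in C_c(\partial O\times\mathbb R)$ there is a unique bounded caloric function $Sf\in C(\overline O\times\mathbb R)$ that equals $f$ on the boundary and vanishes at all times before the support of $f$. The map $S$ is linear and positive, and $|Sf|\le\|f\|_\infty$. The modulus of continuity of $Sf$ depends on $A$ only through $\Lambda$.

**(F3) Gehring's lemma** [G]. If $g\ge0$ and $\langle g^2\rangle_I\le C\langle g\rangle_I^2$ for all cubes $I\subset\mathbb R^n$, then $\langle g^\nu\rangle_I\le C'\langle g\rangle_I^\nu$ for all cubes. Here $\nu>2$ and $C'$ depend only on $n$ and $C$.

For smooth coefficients we also use Schauder estimates and Hopf's lemma [GT, LSU]. Their constants never enter the final estimates.

### The estimate to be proved

For $g\ge0$ on $\partial O\times\mathbb R$ and any point $(X,t)$, set
$$\mathcal Mg(X,t)=\sup_{r>0}\ r^{-n-2}\iint_{|Y-X|+|s-t|^{1/2}<r}g(Y,s)\,d\sigma(Y)\,ds .$$
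We shall prove that, for some $p_0\in(1,2)$ and all $f\in C_c(\partial O\times\mathbb R)$,
$$|Sf|\le C\,\big(\mathcal M|f|^{p_0}\big)^{1/p_0}\qquad\text{in }O\times\mathbb R. \tag{$*$}$$

**Lemma 3.** *Suppose $(*)$ holds and $p_0<p<\infty$. Then $S$ extends to $L^p$. For $f\in L^p$, the function $Sf$ is caloric, tends to $f$ nontangentially a.e., and satisfies*
$$|Sf(X,t)|\le C\,d(X)^{-(n+2)/p}\|f\|_p,\qquad \|N(Sf)\|_p\le C\|f\|_p. \tag{1}$$

*Proof.* First let $f\in C_c$. The parabolic ball in the definition of $\mathcal M$ has boundary measure at most $Cr^{n+2}$, and it misses the boundary unless $r>d(X)$. Hölder's inequality gives the first bound.

If $(X,t)\in\Gamma(Y,s)$ and $r>d(X)$, this ball lies in the ball of radius $(1+a)r$ about $(Y,s)$. Hence $N(Sf)^{p_0}\le C\mathcal M|f|^{p_0}$ on the boundary, and the maximal theorem gives the second bound.

For $f\in L^p$ take $f_i\in C_c$ with $f_i\to f$ in $L^p$. Then $Sf_i$ converges locally uniformly to a caloric function $Sf$, and (1) persists by Fatou's lemma. The nontangential upper limit of $|Sf-f|$ is at most $N(S(f-f_i))+|f-f_i|$. This tends to $0$ in $L^p$, so the upper limit vanishes a.e. ∎

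### Flattening and smoothing

The bi-Lipschitz map $(x,\lambda)\mapsto(x,\lambda-\phi(x))$ takes $D$ onto $H=\{\lambda>0\}$. Its Jacobian matrix $\Phi(x)$ has determinant $1$. The new coefficient matrix is $\Phi(x)A(x,\lambda+\phi(x))\Phi(x)^{\mathsf T}$, which satisfies the hypotheses of Theorem 1 with $C\Lambda$ and $C\theta$. So we may take $D=H$.

Mollify $A$ to obtain matrices $A_j\to A$ a.e. with the same $\Lambda$, period and $\theta$. By (F2) and Caccioppoli's inequality, the solutions $S_jf$ are bounded and equicontinuous, and their gradients are bounded in $L^2_{\rm loc}$. Every subsequential limit is caloric for $A$ and has boundary values $f$. Thus $S_jf\to Sf$ pointwise.

It therefore suffices to prove $(*)$ when **$A$ is smooth with bounded derivatives of all orders**. We assume this until $(*)$ is proved. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $n,\Lambda,\theta$.

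### Notation

Let $\mathbf e=(0,\dots,0,1)$ and
$$\Delta_r(x)=x+(-r,r)^n,\qquad B_r(x)=\Delta_r(x)\times(0,r),\qquad Q_r(x,t)=\Delta_r(x)\times(t-r^2,t+r^2).$$
For a function $g$ on $\mathbb R^n$, write $g_r(x)=\langle g\rangle_{\Delta_r(x)}$.

Given $x$ and $r$, we let $\eta$ denote a smooth cutoff with $0\le\eta\le1$, $\eta=1$ on $B_r(x)$, $\eta=0$ on $H\setminus B_{2r}(x)$, and $|\nabla^j\eta|\lesssim r^{-j}$ for $j=1,2$. For a smooth vector field $Z$ on $\overline H$, the divergence theorem reads
$$\int_{\mathbb R^n}\eta\,Z\cdot\mathbf e=-\int_H\big(\eta\operatorname{div}Z+Z\cdot\nabla\eta\big). \tag{2}$$

## 3. The stationary solution and the conservation law

This section uses neither periodicity nor the Dini condition.

**Lemma 4.** *There is $V\in C^\infty(\overline H)$ with $LV=0$ and $V>0$ in $H$, and $V=0$ on $\partial H$. For some $\beta=\beta(n,\Lambda)>0$ and all $x,r$,*
$$(\lambda/r)^\beta\,V(x,r)\lesssim V(y,\lambda)\lesssim V(x,r)\qquad\text{for }(y,\lambda)\in B_{4r}(x). \tag{3}$$

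*Proof.* Let $v>0$ solve $Lv=0$ in $B_{16r}(x)$ and vanish on the base of this box. Harnack's inequality along a chain of balls gives
$$(\lambda/r)^\beta\lesssim v(y,\lambda)/v(x,r)\lesssim(r/\lambda)^\beta\qquad\text{in }B_{8r}(x).$$
Now (F1) with $\gamma=1/(2\beta)$ gives $v\lesssim v(x,r)$ in $B_{4r}(x)$. So $v$ satisfies (3).

Let $v_R$ solve $Lv_R=0$ in $B_R(0)$ with boundary values $\lambda$. By what we just proved, $v_R/v_R(0,1)\lesssim r^\beta$ in $B_{4r}(0)$ for $1\le r\le R/16$. As $R\to\infty$, a subsequence converges locally uniformly in $\overline H$ to a solution $V\ge0$ with $V(0,1)=1$. It is positive in $H$ by Harnack's inequality. ∎

In particular, $V$ and $\nabla V$ grow at most polynomially. Caccioppoli's inequality and (3) give
$$\big\langle|\nabla V|^2+r^{-2}V^2\big\rangle_{B_{3r}(x)}\lesssim\big(V(x,r)/r\big)^2. \tag{4}$$
Define
$$k(x)=(A\nabla V\cdot\mathbf e)(x,0)=(A\mathbf e\cdot\mathbf e)(x,0)\,\partial_\lambda V(x,0).$$
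By Hopf's lemma, $k>0$.

**Lemma 5 (conservation law).** *For $f\in C_c^\infty(\mathbb R^n\times\mathbb R)$ and every $t$,*
$$\int_H Sf(X,t)\,V(X)\,dX=\int_{-\infty}^t\int_{\mathbb R^n}f(y,s)\,k(y)\,dy\,ds .$$

*Proof.* Let $u=Sf$. Comparison with the supersolutions $C\exp(Ct\pm X_i)$ shows that $u$ decays exponentially as $|X|\to\infty$, locally uniformly in $t$. By Schauder estimates, so do its derivatives. Since $A$ is symmetric and $LV=0$,
$$\frac{d}{dt}\int_HuV=\int_H\operatorname{div}\big(VA\nabla u-uA\nabla V\big)=\int_{\mathbb R^n}f(\cdot,t)\,k .$$
Integrate in $t$. ∎

**Lemma 6.** *For all $x$ and $r$, we have $k_r(x)\approx V(x,r)/r$.*

*Proof.* Formula (2) with $Z=A\nabla V$, together with (4), gives $k_r(x)\lesssim V(x,r)/r$.

For the converse take $f\in C_c^\infty(Q_r(x,0))$ with $0\le f\le1$ and $f=1$ on $Q_{r/2}(x,0)$. Applying (F1) to $1-Sf$, we find that $Sf(\cdot,0)\ge\frac12$ in $B_{cr}(x)$ for some $c=c(n,\Lambda)>0$. By (3) and Lemma 5,
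$$r^{n+1}V(x,r)\lesssim\int_HSf(\cdot,0)\,V\le r^2\int_{\Delta_r(x)}k. \qquad∎$$

By Lemma 6 and Harnack's inequality,
$$k_{r'}(y)\approx k_r(x)\qquad\text{whenever } r'\approx r\text{ and }|y-x|\lesssim r. \tag{5}$$

## 4. The reverse Hölder inequality for $k$

### Above the period

**Lemma 7.** *If $A$ has period $h$ in $\lambda$ and $r\ge h$, then $(k_hk)_r\le C(n,\Lambda)\,(k_r)^2$.*

*Proof.* Fix $x$. By periodicity, $W=\big(V(\cdot+h\mathbf e)-V\big)/h$ solves $LW=0$. By Lemma 6, $W(y,0)=V(y,h)/h\approx k_h(y)$.

The field $Z=WA\nabla V-VA\nabla W$ is divergence free, and $Z\cdot\mathbf e=Wk$ on $\partial H$. So (2) gives
$$\int_{\Delta_r(x)}k_hk\lesssim\int_HG\cdot A\nabla W-\int_HW\,A\nabla V\cdot\nabla\eta,\qquad G=V\nabla\eta .$$
Extend $G$ by zero to $\lambda<0$. The extension is Lipschitz because $V=0$ on $\partial H$. Using periodicity again, we move the difference quotient onto $G$:
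$$\int_HG\cdot A\nabla W=\int_H\frac{G(\cdot-h\mathbf e)-G}{h}\cdot A\nabla V .$$
The last quotient is supported in $\overline{B_{3r}(x)}$, and its $L^2$ norm is at most $\|\partial_\lambda G\|_2$. Likewise $\|W\|_{L^2(B_{2r}(x))}\le\|\partial_\lambda V\|_{L^2(B_{3r}(x))}$. By Cauchy–Schwarz, (4) and Lemma 6,
$$\int_{\Delta_r(x)}k_hk\lesssim\frac1r\int_{B_{3r}(x)}\big(|\nabla V|^2+r^{-2}V^2\big)\lesssim r^nk_r(x)^2. \qquad∎$$

### Below the period

Let $A_0(x,\lambda)=A(x,0)$. Let $U$ and $\kappa$ be the functions $V$ and $k$ of Section 3 for the matrix $A_0$.

Every $h>0$ is a period of $A_0$. Letting $h\to0$ in Lemma 7 gives $(\kappa^2)_r\lesssim(\kappa_r)^2$ for all $r$. By (F3) there is $\nu=\nu(n,\Lambda)>2$ such that
$$(\kappa^\nu)_r\lesssim(\kappa_r)^\nu\qquad\text{for all }r>0. \tag{6}$$
Define $q>2$ by $\nu=2(q-1)/(q-2)$, and put $g=k^q\kappa^{1-q}$.

**Lemma 8.** *For $0<r\le1$, we have $g_r\lesssim(k_r)^q(\kappa_r)^{1-q}$.*

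*Proof.* Put $F=V^qU^{1-q}/\lambda$. By Lemma 6 and Hölder's inequality,
$$F(y,\lambda)\approx k_\lambda(y)^q\,\kappa_\lambda(y)^{1-q}\le g_\lambda(y). \tag{7}$$
So we must bound
$$K=\sup_{x\in\mathbb R^n,\ 0<r\le1}\ \frac{g_r(x)}{F(x,r)} .$$

First, $K$ is finite. By the boundary gradient estimate and Hopf's barrier, $V/\lambda$ is comparable to $V(x,1)$ in $B_1(x)$, and $U/\lambda$ is comparable to $U(x,1)$. The constants here depend on the derivatives of $A$, but not on $x$. Hence $F$ in $B_1(x)$ and $g$ in $\Delta_1(x)$ are both comparable to $F(x,1)$.

The ratio $\psi=V/U$ is smooth and positive on $\overline H$. On $\partial H$ we have $A=A_0$, so $\psi=k/\kappa$ there. Consider the field
$$Z=q\,\psi^{q-1}A\nabla V-(q-1)\,\psi^qA_0\nabla U .$$
On $\partial H$ it satisfies $Z\cdot\mathbf e=g$. Both $A\nabla V$ and $A_0\nabla U$ are divergence free, and $\nabla V=U\nabla\psi+\psi\nabla U$. Therefore
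$$\operatorname{div}Z=q(q-1)\,\psi^{q-2}\Big(U\,A\nabla\psi\cdot\nabla\psi+\psi\,(A-A_0)\nabla U\cdot\nabla\psi\Big).$$
Since $|A-A_0|\le\theta(\lambda)$, completing the square in $\nabla\psi$ gives
$$-\operatorname{div}Z\lesssim\theta(\lambda)^2\,\psi^q\,|\nabla U|^2/U .$$

Set $E=\lambda|\nabla U|/U+\lambda|\nabla V|/V$. As $\psi^qU=\lambda F$, we have $-\operatorname{div}Z\lesssim\theta(\lambda)^2FE^2/\lambda$ and $|Z|\lesssim FE$. For any $x$ and $r\le1$, formula (2) yields
$$\int_{\Delta_r(x)}g\lesssim\int_{B_{2r}(x)}\Big(\frac{\theta(\lambda)^2}{\lambda}+\frac1r\Big)F\,(1+E^2).$$

Divide $B_{2r}(x)$ into cubes $I\times(\ell,2\ell)$ of side $\ell=2^{-j}r$, $j\ge0$. On each cube, $U$, $V$ and $F$ are comparable to constants by Harnack's inequality. The interior Caccioppoli inequality then shows that the average of $E^2$ over the cube is $\lesssim1$. Hence
$$\int_{\Delta_r(x)}g\lesssim\int_0^{2r}\Big(\frac{\theta(2\lambda)^2}{\lambda}+\frac1r\Big)\int_{\Delta_{2r}(x)}F(y,\lambda)\,dy\,d\lambda. \tag{8}$$

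Let $0<\tau<\frac12$. For $\lambda\ge\tau r$, Harnack's inequality bounds the inner integral by $C_\tau r^nF(x,r)$. For $\lambda<\tau r$, use (7), divide $\Delta_{3r}(x)$ into $3^n$ cubes $\Delta_r(y)$, and note that $F(y,r)\approx F(x,r)$. This gives
$$\int_{\Delta_{2r}(x)}F(y,\lambda)\,dy\lesssim\int_{\Delta_{3r}(x)}g\lesssim K\,r^nF(x,r).$$
Insert these two bounds in (8), divide by $r^nF(x,r)$, and take the supremum over $x$ and $r\le1$:
$$K\le C\Big(\int_0^{2\tau}\theta(\rho)^2\,\frac{d\rho}\rho+\tau\Big)K+C_\tau .$$
Choose $\tau=\tau(n,\Lambda,\theta)$ so that the coefficient of $K$ is at most $\frac12$. Then $K\le2C_\tau$. ∎

### All scales

**Proposition 9.** *There is $p_0=p_0(n,\Lambda,\theta)\in(1,2)$, with conjugate exponent $p_0'$, such that $(k^{p_0'})_r\lesssim(k_r)^{p_0'}$ for all $r>0$.*

*Proof.* By (F3) it suffices to show that $(k^2)_r\lesssim(k_r)^2$.

By the choice of $q$, we have $k^2=g^{2/q}(\kappa^\nu)^{1-2/q}$. For $r\le1$, Hölder's inequality, Lemma 8 and (6) give
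$$(k^2)_r\le(g_r)^{2/q}\big((\kappa^\nu)_r\big)^{1-2/q}\lesssim(k_r)^2,$$
because the powers of $\kappa_r$ cancel.

In particular, by (5), $(k^2)_1\lesssim(k_1)^2\lesssim(k_1k)_1$. For $r>1$, integrate this over $\Delta_{r+1}(x)$. Then apply Lemma 7 with $h=1$, followed by (5):
$$\int_{\Delta_r(x)}k^2\lesssim\int_{\Delta_{3r}(x)}k_1k\lesssim r^nk_{3r}(x)^2\lesssim r^nk_r(x)^2. \qquad∎$$

## 5. Proof of Theorem 1

### Existence

By Lemma 3 it is enough to prove $(*)$. Since $|Sf|\le S|f|$, uniform approximation lets us assume that $0\le f\in C_c^\infty$.

Fix $X=(x,\lambda)$ and $t$, and put $r_j=2^{j+1}\lambda$. Use a smooth partition of unity to write $f$ as a finite sum $\sum_{j\ge0}f_j$, where

- $0\le f_j\le f$ and $f_j$ is supported in $Q_{4r_j}(x,t)$;
- $f_j=0$ on $Q_{r_j}(x,t)$ for $j\ge1$.

Fix $j$, and write $u=Sf_j$, $r=r_j$ and $P=B_r(x)\times(t-r^2,t]$. Let $\gamma=1/(2\beta+1)$. Apply (F1) about $(X,t)$ if $j=0$, and about the boundary point $((x,0),t)$ if $j\ge1$. In both cases
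$$u(X,t)\lesssim2^{-j\alpha}\langle u^\gamma\rangle_P^{1/\gamma}.$$
By Hölder's inequality and the lower bound in (3),
$$\langle u^\gamma\rangle_P^{1/\gamma}\le\langle uV\rangle_P\,\big\langle V^{-1/(2\beta)}\big\rangle_{P}^{2\beta}\lesssim\frac{\langle uV\rangle_P}{V(x,r)} .$$
Now use in turn Lemma 5, then Lemma 6 with (5), and then Hölder's inequality with Proposition 9:
$$\frac{\langle uV\rangle_P}{V(x,r)}\lesssim\frac{\iint f_jk}{r^{n+1}V(x,r)}\lesssim\frac{\langle fk\rangle_{Q_{4r}(x,t)}}{k_{4r}(x)}\lesssim\langle f^{p_0}\rangle_{Q_{4r}(x,t)}^{1/p_0}.$$
Since $\lambda\le r$, the last term is $\lesssim(\mathcal Mf^{p_0})(X,t)^{1/p_0}$. Summing over $j$ proves $(*)$.

By Section 2, $(*)$ now holds for every $A$ in Theorem 1. From here on $A$ need not be smooth.

### Uniqueness

**Lemma 10.** *Let $A$ be as in Theorem 1, let $p_0<p<\infty$, and write $Q_r=Q_r(x_0,t_0)$. Suppose that $u(x,\lambda,t)$ is caloric for $(x,t)\in Q_{4r}$ and $0<\lambda<4r$, and that $\|u(\cdot,h,\cdot)\|_{L^p(Q_{4r})}\to0$ as $h\to0$. Then $u$ vanishes continuously on $Q_r$.*

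*Proof.* The function $u_h=u(\cdot+h\mathbf e,\cdot)$ is caloric for $A(\cdot+h\mathbf e)$. This matrix satisfies the hypotheses of Theorem 1 with the same constants. Let $S_h$ be its solution operator.

Take $\chi\in C_c(Q_{4r})$ with $\chi=1$ on $Q_{2r}$, and set $w_h=S_h\big(\chi\,u(\cdot,h,\cdot)\big)$. By (1), $w_h\to0$ pointwise and $\|Nw_h\|_p\to0$.

The functions $u_h-w_h$ vanish continuously on $Q_{2r}$. As $h\to0$ they remain bounded in $L^p$ of the set $\{(x,t)\in Q_{2r},\ 0<\lambda<2r\}$. By (F1),
$$|u_h-w_h|\le C\lambda^\alpha\qquad\text{for }(x,t)\in Q_r,\ 0<\lambda<r/2,$$
with $C$ independent of $h$. Let $h\to0$. ∎

Let $u$ be the difference of two solutions in Theorem 1. By dominated convergence, $\|u(\cdot,h,\cdot)\|_p\to0$. By Lemma 10, $u$ vanishes continuously on all of $\partial H\times\mathbb R$. Now (F1) with $\gamma=p$, on a boundary cylinder of large radius $R$, gives
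$$|u(X,t)|\le CR^{-(n+2)/p}\|Nu\|_p .$$
Letting $R\to\infty$ gives $u=0$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

In this section constants may depend on $A$ and $\Omega$, but not on $\varepsilon$ or $T$.

### Charts

Near each boundary point, $\Omega$ coincides with a Lipschitz graph domain $D$. Such a domain remains a Lipschitz graph domain when the vertical direction is tilted slightly. We may therefore take that direction parallel to some $z\in\mathbb Z^{n+1}\setminus\{0\}$.

The matrix $A(\cdot/\varepsilon)$ has period $\varepsilon|z|$ in this direction. After a rotation and a parabolic dilation by $\varepsilon|z|$, it satisfies the hypotheses of Theorem 1 with $\theta(\rho)=\Theta(|z|\rho)$. These transformations preserve $(*)$ and the Lipschitz constant. So $(*)$ holds for $L_\varepsilon$ in $D$, uniformly in $\varepsilon$.

Flatten $D$, and choose $\rho$ so small that $\Omega$ and $D$ coincide in the cube $(-5\rho,5\rho)^{n+1}$ about the boundary point. Finitely many of the resulting patches $\Delta_\rho$ cover $\partial\Omega$. Let $p_0<2$ be the largest of their exponents. By Hölder's inequality, $(*)$ holds with this exponent in each $D$.

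### The estimate $(*)$ in $\Omega$

By positivity and a partition of unity, we may assume that $f\ge0$ is supported in $\Delta_\rho\times\mathbb R$ for one chart. Let $u=S^\Omega f$ and $w=S^Df$ be the solutions for $L_\varepsilon$ in the two domains. Suppose first that $f$ is supported in $0<t<2$.

Let $\Sigma_j=H\cap\partial B_{j\rho}$ and $\mu=\sup_{\Sigma_2\times\mathbb R}u$. By the maximum principle, $u\le\mu$ outside $B_{2\rho}$.

Let $b$ solve the stationary equation in the shell $B_{4\rho}\setminus\overline{B_{2\rho}}$, with continuous boundary values in $[0,1]$. Take these values to be $0$ on $\Sigma_2\cup\Sigma_4$, and $1$ on the part of the base within distance $\rho/2$ of $\partial\Delta_{3\rho}$. By (F1) applied to $1-b$, and by Harnack's inequality, $b\ge c>0$ on $\Sigma_3$.

The maximum principle gives $u\le\mu(1-b)$ in the shell, and then
$$u\le w+(1-c)\mu\qquad\text{in }B_{3\rho}\times\mathbb R .$$
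By $(*)$ in $D$, we have $w\le C\|f\|_{p_0}$ at points a fixed distance away from the support of $f$. This applies on $\Sigma_2\times\mathbb R$, so $\mu\le C\|f\|_{p_0}$. It also applies at $t=3$, so $u(\cdot,3)\le C\|f\|_{p_0}$ in $\Omega$.

For $t\ge3$ the lateral data vanish. The energy and Poincaré inequalities give exponential decay of $\|u(\cdot,t)\|_{L^2(\Omega)}$, and (F1) turns this into uniform decay. Altogether,
$$u\le\mathbf 1_{B_{3\rho}}\,w+Ce^{-c|t|}\|f\|_{p_0}\qquad\text{in }\Omega\times\mathbb R .$$

For general time support, write $f=\sum_{i\in\mathbb Z}f_i$ with $0\le f_i\le f$ and $f_i$ supported in $i<t<i+2$. Summing the translated estimates gives
$$S^\Omega f\le\mathbf 1_{B_{3\rho}}\,S^Df+C\sum_ie^{-c|t-i|}\|f_i\|_{p_0}.$$
The first term is controlled by $(*)$ in $D$, because $\mathcal Mf^{p_0}$ is the same function for both domains. For the sum, since $\Omega$ is bounded,
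$$\|f_i\|_{p_0}^{p_0}\le C(1+|t-i|)^{(n+2)/2}\,\mathcal Mf^{p_0}(X,t)\qquad\text{for all }X\in\Omega .$$
This proves $(*)$ in $\Omega$, uniformly in $\varepsilon$.

### Existence and uniqueness

Write $S_\varepsilon$ for the solution operator in $\Omega$. Given $f\in L^p(\partial\Omega\times(0,T))$, extend it by zero. Lemma 3 provides $u_\varepsilon=S_\varepsilon f$ and the estimate for $Nu_\varepsilon$. This solution vanishes for $t\le0$, because $f$ is a limit of functions in $C_c(\partial\Omega\times(0,T))$.

The difference of two solutions, extended by zero to $t<0$, is caloric in $\Omega\times(-\infty,T)$. Dominated convergence and Lemma 10, applied in the charts, show that it vanishes continuously on $\partial\Omega\times(-\infty,T)$. By the maximum principle it is zero.

All of this also applies to the constant symmetric elliptic matrix $\bar A$. Write $\bar S$ for its solution operator, so that $\bar u=\bar Sf$.

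### Convergence

We use the classical elliptic homogenization theorem in its local form [JKO, Chs. 1 and 5]: *if $v_\varepsilon\rightharpoonup v$ in $H^1_{\rm loc}(\Omega)$ and $L_\varepsilon v_\varepsilon\to h$ in $L^2_{\rm loc}(\Omega)$ along a sequence $\varepsilon\to0$, then $\bar Lv=h$.*

Let $f\in C_c(\partial\Omega\times(0,T))$. By (F2) and Caccioppoli's inequality, any sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to u$ locally uniformly on $\overline\Omega\times\mathbb R$ and $\nabla u_\varepsilon\rightharpoonup\nabla u$ in $L^2_{\rm loc}$. For $\chi\in C_c^\infty(\mathbb R)$,
$$L_\varepsilon\int\chi u_\varepsilon\,dt=\int\chi'u_\varepsilon\,dt,\qquad\text{and hence}\qquad\bar L\int\chi u\,dt=\int\chi'u\,dt .$$
Thus $\partial_tu+\bar Lu=0$, and $u=\bar Sf$ by the uniqueness in (F2). So $S_\varepsilon f\to\bar Sf$ locally uniformly.

The first bound in (1) is uniform in $\varepsilon$, so this convergence extends by density to all $f\in L^p(\partial\Omega\times(0,T))$. Theorem 2 is proved. ∎
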